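\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{warning}[thm]{Warning}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAhat}{\hat{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GspX}{G\mbox{-}\mathbf{spectra}\langle\fX\rangle}
\newcommand{\Wshv}{\cW\mbox{-}\mathbf{Shv}/\fX}

\begin{document}
\title{Rational $G$-spectra over Weyl-finite blocks: a direct proof}
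\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greenlees's theorem that rational $G$-spectra
over a clopen set of subgroups with finite Weyl groups are modelled by
equivariant sheaves. Pieces of orbits generate the spectra, locally
constant sheaves generate the sheaves, and maps between generators are
compared one stalk at a time. We also show that the model has injective
dimension at most 1, whatever the rank of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{Introduction}
Let $G$ be a compact Lie group. The Hausdorff metric on the set
$\sub(G)$ of closed subgroups induces a topology on the set $\sub(G)/G$
of conjugacy classes. A subset is \emph{Zariski closed} if it is closed
and, along with $(K)$, contains $(L)$ whenever $L$ is \emph{cotoral} in
$K$ (that is, normal with $K/L$ a torus).

Throughout, $\fX$ is a Zariski clopen subset of $\sub(G)/G$ such that
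$W_G(K)=N_G(K)/K$ is finite for every $(K)\in\fX$. We write $\GspX$ for
the category of rational $G$-spectra $X$ with geometric isotropy in
$\fX$, meaning that $\Phi^KX\simeq 0$ for $(K)\notin\fX$. Greenlees
\cite{gqwf} gave an algebraic model for this category by taking it apart
over a cube of ring spectra and reassembling it in algebra. Our purpose
is to reach the model in one step.

\subsection{The algebraic model}
Each $x\in\fX$ can be represented by a subgroup $K_x$ in such a way that
$K_y\subseteq K_x$ for $y$ near $x$. For any such choice, the groups
$\cW_x=W_G(K_x)$ come with homomorphisms $\cW_y\lra\cW_x$ for $y$ near
$x$ (Section \ref{sec:comp}). A $\cW$-sheaf is a sheaf of $\Q$-vector
spaces on $\fX$ with compatible actions of these groups on the stalks.

\begin{thm}\label{thm:abelian}
The abelian category $\Wshv$ of $\cW$-sheaves is equivalent to
\begin{itemize}
\item the complete model $\cAhat(\fX,\cW)$;
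\item the standard model $\cA(\fX,\cW)$;
\item the category of modules over the ring with many objects $\cE$ of
Corollary \ref{cor:gens}, and also, whenever $\Q[\cW]$ is a sheaf of
rings, the category of modules over $\Gamma(\fX;\Q[\cW])$.
\end{itemize}
Its injective dimension is $0$ if $\fX$ is finite and $1$ otherwise. In
particular it is at most the rank of $G$.
\end{thm}

\begin{thm}\label{thm:main}
There is a chain of Quillen equivalences
$$\GspX\simeq DG\mbox{-}(\Wshv).$$
The same therefore holds for each of the abelian categories in Theorem
\ref{thm:abelian}.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{gqwf}, for the same $G$ and
$\fX$, with two corrections. Section \ref{sec:examples} shows that both
are necessary.

First, the injective dimension is stated in \cite{gqwf} to equal the
Cantor-Bendixson rank of $\fX$, in line with the formula of
\cite{Sugrue} for ordinary sheaves. This fails when that rank is at least
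2: the dimension is smaller. (For ordinary sheaves on $\fX$ one can see
this independently. They are the modules over a countable von Neumann
regular ring, and such a ring is hereditary \cite{Kaplansky}.)

Second, the group algebras $\Q\cW_x$ form a sheaf of rings $\Q[\cW]$ in
the manner of \cite{gqwf} only if the maps $\cW_y\lra\cW_x$ are
surjective for $y$ near $x$. Even then the ring of sections may have no
identity, and its modules must be understood accordingly (Subsection
\ref{subsec:modules}). The description by $\cE$ is always available.

\subsection{Strategy}
Everything is linear over the ring of locally constant functions on
$\fX$, so isomorphisms can be detected by localizing at points. In both
algebra and topology we show that maps out of a finite object localize at
$x$ to maps of $\Q\cW_x$-modules (Lemma \ref{lem:algstalk} and
Proposition \ref{prop:topstalk}).

The geometric input is that the fixed set $(G/K_x)^{K_y}$ is the same
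finite set $\cW_x$ for all $y$ near $x$. Thus the orbit $G/K_x$ looks
near $x$ like a constant sheaf in degree 0. These pieces of orbits and
these constant sheaves generate their respective categories, the two
local calculations show they have the same maps, and a single application
of Morita theory finishes the proof.

The argument uses no induction over strata, no diagrams of model
categories and no structure theory of blocks. The saving comes from
allowing one generator for each point. A single small generator need not
exist (Example \ref{ex:O2}).

\subsection{Relationship to other work}
The theorem, the notion of a component structure and the abelian models
are due to Greenlees \cite{gqwf}, who also gives the direct Morita
argument when all Weyl groups are trivial \cite[2.1]{gqwf}.

The method of generators with maps in degree 0 is that of Schwede and
Shipley \cite[Section 5]{SS}, who apply it to finite groups. Barnes
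\cite{BarnesO2} used it for the dihedral block of $O(2)$, and
K\k{e}dziorek \cite{Kedziorek} for that of $SO(3)$. Barnes and Sugrue
\cite{BS1,BS2} model rational spectra for a profinite group by Mackey
functors and identify these with equivariant sheaves. These are the
closest precedents for our proof. For compact Lie groups, a description
of rational Mackey functors by sheaves goes back to \cite{ratmack}.

Several ingredients are known in other forms. Spectra with a single
geometric isotropy group are treated in \cite{spcgq}. Lemma
\ref{lem:fixed} is a version of the upper semicontinuity of normalizers
from \cite{gqblocks}, to which \cite{gqwf} also defers the choice of
representatives. Proposition \ref{prop:id} adapts Kaplansky's argument
\cite{Kaplansky}. We prove all of these directly.

\subsection{Conventions}
Subgroups are closed, and spectra and vector spaces are rational. `For
$y$ near $x$' means for all $y$ in some neighbourhood of $x$. An object
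is \emph{small} if maps out of it commute with sums. DG objects are
unbounded chain complexes, with quasi-isomorphisms as weak equivalences
and epimorphisms as fibrations.

Let $R$ be the ring of locally constant functions $\fX\lra\Q$, and let
$e_U\in R$ be the characteristic function of a clopen set $U$. For an
$R$-module $M$, the localization at the ideal of functions vanishing at
$x$ is
$$M_x=\varinjlim_{U\ni x}e_UM,$$
and $M\lra M_x$ is surjective. Since $\fX$ is compact, these are all the
maximal ideals. Vanishing, exactness and isomorphisms of $R$-modules may
therefore be checked at each point.

\subsection{Contents}
Part 1 is algebraic. Section \ref{sec:comp} constructs the component
structure, Section \ref{sec:sheaves} finds generators for sheaves and
calculates the injective dimension, and Section \ref{sec:models} treats
the standard model and the ring of sections. In Part 2, Section
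\ref{sec:spectra} associates a sheaf to a $G$-spectrum, Section
\ref{sec:assembly} proves Theorem \ref{thm:main}, and Section
\ref{sec:examples} gives two examples. The equivalence between spectra
and sheaves does not use Section \ref{sec:models}.

\part{Equivariant sheaves}

\section{The component structure}\label{sec:comp}
We use three classical facts.
\begin{enumerate}
\item[(G1)] The space $\sub(G)$ is compact, and $\sub(G)/G$ is countable,
compact and metrizable, so it has a basis of clopen sets
\cite[5.6]{tomDieck}.
\item[(G2)] (Montgomery-Zippin) The classes of subgroups of $K$ form a
neighbourhood of $(K)$ \cite[II.5.6]{Bredon}.
\item[(G3)] Every subgroup is the isotropy group of a vector in a finite
dimensional orthogonal representation of $G$ \cite[0.5.2]{Bredon}.
\end{enumerate}
Counting dimensions and components shows that subgroups satisfy the
descending chain condition, and that no subgroup is conjugate to a proper
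subgroup of itself.

\subsection{Representatives}
A choice of representatives $x\mapsto K_x$ on an open subset of
$\sub(G)/G$ is \emph{nested} if, for each $x$, we have $K_y\subseteq K_x$
for $y$ near $x$.

\begin{lemma}\label{lem:nested}
There is a nested choice on $\sub(G)/G$.
\end{lemma}

\begin{proof}
Nested choices on clopen sets $U_1,U_2,\ldots$ can be glued to one on
their union, by using the $n$th choice on the open set
$U_n\setminus\bigcup_{m<n}U_m$. By countability it suffices to show that,
for each $K$, some clopen neighbourhood of $(K)$ has a nested choice
consisting of subgroups of $K$.

We may assume this for the proper subgroups of $K$. By (G2) there is a
clopen neighbourhood $U$ of $(K)$ consisting of classes of subgroups of
$K$. Each point of $U\setminus\{(K)\}$ is the class of a proper subgroup,
so it has a clopen neighbourhood in $U\setminus\{(K)\}$ with a nested
choice of subgroups of $K$. Glue these, and represent $(K)$ by $K$.
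\end{proof}

\subsection{Fixed points of orbits}

\begin{lemma}\label{lem:fixed}
If $L\subseteq K$ and $(L)$ is near $(K)$, then
$$(G/K)^L=(G/K)^K=W_G(K).$$
In particular $N_G(L)\subseteq N_G(K)$.
\end{lemma}

\begin{proof}
By (G3), $G/K$ is an orbit in a representation $V$, so it suffices to
prove $V^L=V^K$. If this fails, there are subgroups $L_n\subseteq K$ with
$(L_n)\to(K)$, and unit vectors $v_n\in V^{L_n}$ orthogonal to $V^K$.
Pass to a subsequence on which $L_n$ and $v_n$ converge. The limit of the
$L_n$ is a conjugate of $K$ inside $K$, and so equals $K$. The limit of
the $v_n$ is then a unit vector fixed by $K$ and orthogonal to $V^K$, a
contradiction. Finally, if $g$ normalizes $L$ then $gK\in(G/K)^L$.
\end{proof}

Fix any nested choice on $\fX$ and put $\cW_x=W_G(K_x)$. For each $x$ fix
a clopen neighbourhood $U_x\subseteq\fX$ such that
\begin{equation}\label{eq:fixed}
K_y\subseteq K_x\quad\mbox{and}\quad(G/K_x)^{K_y}=\cW_x
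\qquad\mbox{for }y\in U_x.
\end{equation}
The inclusions of normalizers induce homomorphisms
$i^x_y:\cW_y\lra\cW_x$ for $y\in U_x$, and $i^x_yi^y_z=i^x_z$ when all
three are defined. This is the \emph{component structure} $\cW$. The
group $\cW_y$ acts on the fixed set in \eqref{eq:fixed} by left
multiplication through $i^x_y$.

\section{Sheaves and their generators}\label{sec:sheaves}

\subsection{Sheaves and the complete model}
Suppose given vector spaces $V_x$ for $x\in\fX$, and linear
\emph{germ-spreading} maps
$$\sigma:V_x\lra\varinjlim_{U\ni x}\prod_{y\in U}V_y.$$
Write $y\mapsto\sigma_y(a)$ for a representative of $\sigma(a)$. Consider
the following conditions, for all $x$ and $a\in V_x$. The third applies
when each $V_x$ is a $\Q\cW_x$-module.
\begin{enumerate}
\item[(V1)] $\sigma_x(a)=a$.
\item[(V2)] For $y$ near $x$, the germ at $y$ of $z\mapsto\sigma_z(a)$ is
$\sigma(\sigma_y(a))$.
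\item[(V3)] For $y$ near $x$ and all $v\in\cW_y$, we have
$\sigma_y(i^x_y(v)a)=v\sigma_y(a)$.
\end{enumerate}
The stalks of a sheaf satisfy (V1) and (V2), with $\sigma(a)$ the germ of
a local section through $a$. Conversely, given data satisfying (V1) and
(V2), let $\cF(U)$ consist of those $s\in\prod_{y\in U}V_y$ whose germ at
each $x\in U$ is $\sigma(s(x))$. This is a sheaf. Evaluation
$\cF_x\lra V_x$ is injective by definition and surjective by (V1) and
(V2). Hence sheaves are equivalent to such data, with morphisms the
families of linear maps commuting with $\sigma$.

\begin{defn}[{\cite[6.2, 8.2]{gqwf}}]
A \emph{$\cW$-sheaf} is a sheaf with linear actions of the groups $\cW_x$
on its stalks satisfying (V3). An object of the \emph{complete model}
$\cAhat(\fX,\cW)$ is a family of $\Q\cW_x$-modules with germ-spreading
maps satisfying (V1)--(V3). In both cases morphisms must commute with the
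actions.
\end{defn}

We have just seen that $\Wshv\simeq\cAhat(\fX,\cW)$. Kernels, cokernels
and sums of the underlying sheaves inherit (V3). So $\Wshv$ is an
$R$-linear abelian category, in which exactness and colimits are
determined on stalks.

\subsection{Generators}
A \emph{bundle} is a $\cW$-sheaf whose underlying sheaf is locally
constant with finite dimensional stalks. For example, let $B^x$ be
constant with value $\Q\cW_x$ on $U_x$ and zero elsewhere, with $\cW_y$
acting by left multiplication through $i^x_y$. Here (V3) follows from
$i^x_yi^y_z=i^x_z$.

\begin{lemma}\label{lem:algstalk}
For a bundle $P$ and a $\cW$-sheaf $\cF$, passage to stalks gives an
isomorphism
$$\Hom(P,\cF)_x\stackrel{\cong}{\lra}\Hom_{\cW_x}(P_x,\cF_x).$$
\end{lemma}

\begin{proof}
Choose a basis $a_1,\ldots,a_n$ of $P_x$, so that the sections
$\sigma(a_j)$ trivialize $P$ near $x$. If $f_x=0$ then $f$ kills these
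sections near $x$, so $e_Uf=0$ for some $U\ni x$. This proves
injectivity.

Given a $\cW_x$-map $\theta:P_x\lra\cF_x$, define a map of sheaves $f$
near $x$ by sending $\sigma(a_j)$ to $\sigma(\theta a_j)$. Then
$f_x=\theta$. For $v\in\cW_y$ and $w=i^x_y(v)$ we have
$$f(v\sigma_y(a_j))=f(\sigma_y(wa_j))=\sigma_y(w\theta a_j)
=v\sigma_y(\theta a_j)=vf(\sigma_y(a_j)).$$
There are finitely many pairs $(w,j)$, so these equations all hold on one
clopen neighbourhood of $x$. There $f$ is equivariant, and we extend it
by zero.
\end{proof}

\begin{cor}\label{cor:gens}
Bundles are small and projective, and the $B^x$ generate $\Wshv$. Hence
$\Wshv$ is equivalent to the category of right $\cE$-modules, where $\cE$
is the full subcategory on the objects $B^x$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:algstalk} and Maschke's theorem, $\Hom(P,-)$ is exact
and preserves sums after localizing at any point. It is therefore exact
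and preserves sums. The lemma also shows that each element of $\cF_x$ is
in the image of a map $B^x\lra\cF$. The last statement is Freyd's theorem
\cite[Theorem 3.1]{Mitchell}: a cocomplete abelian category with a set of
small projective generators is the category of contravariant additive
functors from those generators to abelian groups.
\end{proof}

\subsection{Injective dimension}

\begin{prop}\label{prop:id}
The injective dimension of $\Wshv$ is $0$ if $\fX$ is finite and $1$
otherwise.
\end{prop}

\begin{proof}
We first show that any subobject $M\subseteq B^x$ is projective. A map of
bundles is locally a constant matrix, so its image and cokernel are
bundles. Since $\fX$ is countable, the stalks of $M$ have countably many
elements altogether, and each is in the image of a map from a bundle to
$M$. Thus $M$ is the union of bundles
$0=M_0\subseteq M_1\subseteq\cdots$. Each $M_n/M_{n-1}$ is a bundle and
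hence projective, so $M\cong\bigoplus_nM_n/M_{n-1}$ is projective.

Now let $J$ be a quotient of an injective $I$. A map $M\lra J$ lifts to
$I$, and so extends over $B^x$. By Baer's criterion (in a Grothendieck
category, injectivity may be tested on subobjects of generators
\cite[V.2]{Stenstrom}), $J$ is injective. The dimension is therefore at
most 1.

If $\fX$ is finite, the category is a product of the semisimple
categories of $\Q\cW_x$-modules. Otherwise $\fX$ has a non-isolated point
$x$. The constant sheaf $\Q$ with trivial actions then has no non-zero
section supported at $x$, so its surjection onto the skyscraper sheaf at
$x$ does not split.
\end{proof}

If $G$ has rank 0 then $\fX$ is finite, so the dimension never exceeds
the rank.

\section{The other abelian models}\label{sec:models}
The proofs of Lemma \ref{lem:algstalk} and Corollary \ref{cor:gens} also
apply with trivial groups, when the constant sheaf alone is a generator.
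This recovers the fact \cite{Pierce} that the global sections functor
$\Gamma$ is an equivalence from sheaves on $\fX$ to $R$-modules, with
$(\Gamma\cF)_x=\cF_x$. It preserves tensor products, as one sees on
stalks.

\subsection{The standard model}
A point of $\fX$ has \emph{height} $h$ if it becomes isolated on removing
the points of height $<h$. The largest height $r$ is the Cantor-Bendixson
rank. The following bound is from \cite{prismatic}.

\begin{lemma}\label{lem:height}
The height of $x$ is at most the rank of $K_x$.
\end{lemma}

\begin{proof}
Only finitely many subgroups $L\subseteq K_x$ contain a given maximal
torus $T$ of $K_x$. Indeed $L=L_eN_L(T)$, the identity component $L_e$ is
determined by its roots, and $N_{K_x}(T)/T$ is finite. Hence $K_y$ has
smaller rank than $K_x$ for $y\neq x$ near $x$, and the claim follows by
induction.
\end{proof}

For an $R$-algebra $S$, put $T_aS=\prod_{\height(y)=a}S_y$. For a
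non-empty subset $A=\{a_0>\cdots>a_s\}$ of $[0,r]$, the splicing ring of
\cite[Section 3]{gqwf} is
$$R_A=T_{a_0}\cdots T_{a_s}R.$$
The natural maps $S\lra T_aS$ give maps $R_A\lra R_B$ for $A\subseteq B$.
A diagram $N$ of modules over this diagram of rings is \emph{cocartesian}
if all the maps $R_B\otimes_{R_A}N_A\lra N_B$ are isomorphisms. The next
proof extends the stalk calculation of \cite[Section 4]{gqwf} from rings
to modules.

\begin{lemma}\label{lem:cube}
The functor $M\mapsto R_\bullet\otimes_RM$ is an equivalence from
$R$-modules to cocartesian diagrams.
\end{lemma}

\begin{proof}
The right adjoint is the limit. Localization commutes with finite limits
and tensor products, so we check the unit and counit at a point $x$, of
height $h$ say. Near $x$ there is no other point of height $\geq h$, so
$(T_aS)_x=0$ for $a>h$ and $(T_hS)_x=S_x$. For $N=R_\bullet$, and hence
for every cocartesian $N$, this gives
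\begin{equation}\label{eq:cube}
(N_A)_x=0\ \mbox{ if }\max A>h,\qquad
(N_A)_x\stackrel{\cong}{\lra}(N_{A\cup\{h\}})_x\ \mbox{ if }\max A\leq h.
\end{equation}
Thus each element of $(N_{\{h\}})_x$ extends uniquely to a compatible
family, and $(\varprojlim N)_x=(N_{\{h\}})_x$. Since $(R_{\{h\}})_x=\Q$,
the unit is an isomorphism at $x$, and so is the counit at the vertex
$\{h\}$. The counit is then an isomorphism at $x$ for the vertices
containing $h$ by the cocartesian condition, and for the others by
\eqref{eq:cube}.
\end{proof}

For $N$ cocartesian and $x$ of height $h$, let $V_x=(N_{\{h\}})_x$. This
is the summand of $N_{\{h\}}$ cut out by the idempotent of $x$ in
$R_{\{h\}}$. For $b<h$, the structure maps and \eqref{eq:cube} give
\begin{equation}\label{eq:spread}
V_x\lra(N_{\{h,b\}})_x\cong(N_{\{b\}})_x\lra
\Big(\prod_{\height(y)=b}V_y\Big)_x.
\end{equation}
An object of the \emph{standard model} $\cA(\fX,\cW)$ is a cocartesian
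diagram with linear actions of $\cW_x$ on $V_x$ for which these maps
satisfy (V3). This is the precise sense we give to the equivariance of
structure maps in \cite[8.4]{gqwf}.

\begin{cor}\label{cor:standard}
There is an equivalence $\Wshv\simeq\cA(\fX,\cW)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:cube}, $\cF\mapsto R_\bullet\otimes_R\Gamma\cF$ is an
equivalence from sheaves to cocartesian diagrams, and $V_x=\cF_x$. For a
global section $s$, the map \eqref{eq:spread} sends $s(x)$ to the germ of
$(s(y))_y$, so it is the height $b$ part of $\sigma$. The two conditions
on the actions therefore agree.
\end{proof}

\subsection{Modules over the ring of sections}\label{subsec:modules}
The germ-spreading maps for the algebras $\Q\cW_x$ in \cite[8.1]{gqwf}
are given on $w\in\cW_x$ by
$$\sigma_y(w)=\frac{1}{|\ker i^x_y|}\sum_{i^x_y(v)=w}v,$$
where we have normalized so that $\sigma_y(1)$ is idempotent. By a module
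over an $R$-algebra $\Lambda$, possibly without identity, we mean an
$R$-module $M$ with an associative $R$-bilinear action such that
$\Lambda M=M$. If $\Lambda$ has an identity this is the usual notion.

\begin{prop}\label{prop:modules}
These maps define a sheaf of rings $\Q[\cW]$, possibly without identity,
if and only if for each $x$ the map $i^x_y$ is surjective for $y$ near
$x$. In that case $\Gamma$ is an equivalence from $\Wshv$ to modules over
$\Lambda=\Gamma(\fX;\Q[\cW])$.
\end{prop}

\begin{proof}
If $w$ is not in the image of $i^x_y$ then
$\sigma_y(w)\sigma_y(w^{-1})=0\neq\sigma_y(1)$, so surjectivity is
necessary. Given surjectivity, $\sigma_y(w)$ is the average of the fibre
over $w$. It is multiplicative in $w$ and satisfies (V1) and (V2).

For a sheaf $\cF$ with actions on its stalks, (V3) is then equivalent to
the condition that $\sigma_y(wa)=\sigma_y(w)\sigma_y(a)$ for $y$ near $x$
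and all $w\in\cW_x$. In one direction, average (V3) over the fibre. In
the other, use $\sigma_y(i^x_y(v))=v\sigma_y(1)$ and the case $w=1$. Thus
$\cW$-sheaves are the sheaves with an associative action
$\Q[\cW]\otimes\cF\lra\cF$ that is unital on stalks. Under $\Gamma$ this
becomes an action of $\Lambda$ on $M=\Gamma\cF$ with $\Lambda_xM_x=M_x$
for all $x$, which is to say $\Lambda M=M$.
\end{proof}

This completes the proof of Theorem \ref{thm:abelian}.

\begin{warning}
Other germ-spreading maps would not remove the restriction. If a sheaf of
rings with stalks $\Q\cW_y$ acts on $B^x$ through the given actions, then
applying a local section through $w\in\cW_x$ to the constant section $1$
gives $i^x_y(\sigma_y(w))=w$ for $y$ near $x$. This forces surjectivity.
\end{warning}

\part{Rational $G$-spectra}

\section{The sheaf of geometric fixed points}\label{sec:spectra}

\subsection{Recollections}
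We use the following standard facts about rational $G$-spectra; see
\cite[II.9, V.1--V.2]{LMS} and \cite[V.4]{MM}.
\begin{enumerate}
\item[(S1)] The orbits $G/H_+$ are small generators. The functors
$\Phi^K$ are exact, preserve sums and smash products, and together detect
equivalences. The group $W_G(K)$ acts naturally on $\pi_*\Phi^KX$, and
$\pi_*\Phi^K(A_+)=H_*(A^K;\Q)$, naturally and equivariantly, for a
$G$-complex $A$.
\item[(S2)] (Isotropy separation) The map
$[G/K_+,X]^G_*\lra\pi_*\Phi^KX$ evaluating $\Phi^Kf$ on the identity
coset is an isomorphism if $\Phi^LX\simeq0$ for all proper subgroups $L$
of $K$.
\item[(S3)] (tom Dieck) The degrees of the maps $\Phi^Kf$ identify
$[S^0,S^0]^G$ with the ring of locally constant rational functions on the
space of classes $(K)$ with finite Weyl group. For any $L$ cotoral in any
$K$, the degrees of $\Phi^Lf$ and $\Phi^Kf$ agree.
\end{enumerate}

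Extending by zero, we regard $f\in R$ as a self-map of $S^0$. Then
$\Phi^Lf=0$ for all $(L)\notin\fX$, by downward induction on dimension.
Indeed, if $W_G(L)$ is infinite then $L$ is cotoral in the preimage $K$
of a circle in $W_G(L)$, and $(K)\notin\fX$ because $\fX$ is Zariski
closed. Thus for $U\subseteq\fX$ clopen, the retract $e_UX$ has the same
geometric fixed points as $X$ over $U$, and none elsewhere.

Accordingly, the homotopy category $\cT$ of $\GspX$ is the factor of the
rational stable category cut out by $e_\fX$, and it is $R$-linear. As
usual, the model category $\GspX$ is the Bousfield localization of
orthogonal $G$-spectra at the rational spectrum $e_\fX S^0$. It is
simplicial, cofibrantly generated, proper and stable (\cite[IV.6]{MM},
\cite{BarnesSplit}; see also \cite[2.2]{BarnesO2}).

Write $\phi^x_*X=\pi_*\Phi^{K_x}X$, and define small objects of $\cT$ by
$$C^x=e_{U_x}(G/K_x)_+.$$
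By \eqref{eq:fixed} and (S1), for all $y\in\fX$ we have
\begin{equation}\label{eq:cell}
\phi^y_*C^x=(B^x)_y,\quad\mbox{concentrated in degree }0.
\end{equation}

\subsection{Stalkwise}

\begin{prop}\label{prop:topstalk}
For $X,Y\in\cT$ with $Y$ small, passage to geometric fixed points gives
an isomorphism of graded vector spaces
$$([Y,X]^G_*)_x\stackrel{\cong}{\lra}
\Hom_{\cW_x}(\phi^x_*Y,\phi^x_*X).$$
\end{prop}

\begin{proof}
Suppose first that $Z$ has geometric isotropy in $\{x\}$. Then
$e_UZ\simeq0$ whenever $x\notin U$. Since no proper subgroup of $K_x$ is
conjugate to $K_x$, (S2) gives
\begin{equation}\label{eq:single}
[C^x,Z]^G_*=[(G/K_x)_+,Z]^G_*\cong\phi^x_*Z.
\end{equation}
We claim that
\begin{equation}\label{eq:local}
[Y,Z]^G_*\lra\Hom_{\cW_x}(\phi^x_*Y,\phi^x_*Z)
\end{equation}
is an isomorphism for every $Y\in\cT$. By Maschke's theorem both sides
are cohomology theories in $Y$. It therefore suffices to check a set of
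small objects that detect zero \cite[Lemma 2.2.1]{SS}. For $Y=C^x$ the
claim is \eqref{eq:single}. For $Y=e_UG/H_+$ with $x\notin U$, both sides
vanish. These objects do detect zero: if $Z'\in\cT$ receives no non-zero
graded maps from the $e_UG/H_+$ with $x\notin U$, then it has geometric
isotropy in $\{x\}$, and if it also receives none from $C^x$, then it is
zero by \eqref{eq:single}.

Now choose a decreasing basis $U(1)\supseteq U(2)\supseteq\cdots$ of
clopen neighbourhoods of $x$, and let $Z$ be the telescope of the
projections
$$X\lra e_{U(1)}X\lra e_{U(2)}X\lra\cdots.$$
Then $Z$ has geometric isotropy in $\{x\}$, and $X\lra Z$ is an
isomorphism on $\phi^x_*$. Since $Y$ is small,
$[Y,Z]^G_*=([Y,X]^G_*)_x$. So \eqref{eq:local} is the map in the
statement.
\end{proof}

\subsection{Germ spreading}

\begin{lemma}\label{lem:functor}
There is an $R$-linear functor $\Pi:\cT\lra\Wshv$ with
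$(\Pi X)_x=\phi^x_0X$ and $\Pi C^x=B^x$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, a map $f:(G/K_x)_+\lra X$ induces a $\cW_y$-map
$$f_y:\Q\cW_x\lra\phi^y_0X$$
for each $y\in U_x$. Apply Proposition \ref{prop:topstalk} to
$Y=e_\fX(G/K_x)_+$. It shows that each $a\in\phi^x_0X$ is
\emph{represented} by some $f$, in the sense that $f_x(1)=a$, and that
two representatives agree after multiplying by some $e_U$ with $x\in U$.
We may therefore define germ-spreading maps, linear in $a$ and natural in
$X$, by
$$\sigma_y(a)=f_y(1).$$

Condition (V1) holds by definition. For $y\in U_x$, let $f'$ be the
composite of $f$ with the projection $G/K_y\lra G/K_x$. Then
$f'_z(1)=f_z(1)$ for $z\in U_x\cap U_y$. Taking $z=y$ shows that $f'$
represents $\sigma_y(a)$, and (V2) follows. For $w\in\cW_x$, the
composite of $f$ with the self-map $gK_x\mapsto gwK_x$ of $G/K_x$
represents $f_x(w)=wa$. Hence $\sigma_y(wa)=f_y(w)$. If $w=i^x_y(v)$ this
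is $vf_y(1)$, which proves (V3).

Finally, for $y\in U_x$ the basis element $w\in\cW_x$ of $\phi^y_0C^x$ is
represented by the map $gK_y\mapsto gwK_x$, followed by projection onto
$C^x$. So $\sigma_z(w)=w$, and $\Pi C^x=B^x$.
\end{proof}

\section{Assembly}\label{sec:assembly}
We use the tilting theorem of Schwede and Shipley
\cite[Theorem 5.1.1]{SS}. Suppose a simplicial, cofibrantly generated,
proper, stable model category has a set of small generators, and that the
graded maps between them in the homotopy category all lie in degree 0.
Then it is connected by a chain of Quillen equivalences to the category
of chain complexes of right modules over the full subcategory of the
homotopy category on those generators.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $X\in\cT$ consider the map of $R$-modules
$$\Pi:[C^x,X]^G\lra\Hom(B^x,\Pi X).$$
By Proposition \ref{prop:topstalk}, \eqref{eq:cell} and Lemma
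\ref{lem:algstalk}, its localization at any point $y$ is identified with
the identity of $\Hom_{\cW_y}((B^x)_y,\phi^y_0X)$. It is therefore an
isomorphism. This has three consequences.
\begin{itemize}
\item The small objects $C^x$ generate $\cT$. Indeed, if $[C^x,X]^G_*=0$
for all $x$, then $\Pi\Sigma^nX=0$ for all $n$ because the $B^x$
generate, and so $X\simeq0$ by (S1).
\item We have $[C^x,\Sigma^nC^y]^G=0$ for $n\neq0$, because
$\Pi\Sigma^nC^y=0$ by \eqref{eq:cell}.
\item The functor $\Pi$ identifies the full subcategory on the $C^x$ with
$\cE$.
\end{itemize}
By the tilting theorem, $\GspX$ is Quillen equivalent to the category of
chain complexes of right $\cE$-modules. By Corollary \ref{cor:gens} this
is $DG$-$(\Wshv)$.
\end{proof}

\section{Examples}\label{sec:examples}
Two examples show that the corrections in Theorem \ref{thm:abelian} are
needed.

\begin{example}\label{ex:O2}
Let $\fX$ consist of $G=O(2)$ and the classes of dihedral subgroups. The
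dihedral classes are isolated, with Weyl groups of order 2, and for these
we take $U_x=\{x\}$. Proposition \ref{prop:modules} applies, and
$$\Gamma(\fX;\Q[\cW])\cong R\times\bigoplus_{n\geq1}\Q,$$
where the second factor comes from the sign representations. This ring
has no identity. In fact $\Wshv$ is not the category of modules over any
ring with identity. A small projective is a retract of a finite sum of
objects $B^x$, so it contains the sign representation at only finitely
many points and cannot be a generator.
\end{example}

\begin{example}
Let $G=T^2\rtimes C_4$, where $T$ is the circle and a generator of $C_4$
acts by $(s,t)\mapsto(t^{-1},s)$. Let $\fX$ consist of the classes of
subgroups with image $C_2$ in $C_4$. The image is locally constant and
unchanged by passage to cotoral subgroups, so $\fX$ is Zariski clopen.
Each such subgroup contains an element acting as $-1$ on the Lie algebra
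of $G$, so its Weyl group is finite. Put
$$K=T^2\rtimes C_2,\qquad L_{m,n}=(C_m\times C_n)\rtimes C_2.$$

Letting $n$ and then $m$ tend to infinity shows that $(K)$ has height at
least 2. By Lemma \ref{lem:height} the Cantor-Bendixson rank of $\fX$ is
2, whereas the injective dimension is 1.

The subgroups $L_{n,2n}$ also converge to $K$. Elements outside $K$
exchange the two circles, so the normalizer of any conjugate of
$L_{n,2n}$ lies in $K$. The corresponding maps to $W_G(K)\cong C_2$ are
trivial, and by Proposition \ref{prop:modules}, $\Q[\cW]$ is not a sheaf
of rings. Theorem \ref{thm:main} still applies, with sheaves, the
complete model, the standard model or $\cE$-modules.
\end{example}

\end{document}
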